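\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=$(\mathrm{\arabic*})$, leftmargin=*}
\setlist[itemize]{leftmargin=*}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{que}[theo]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\newtheorem{conv}[theo]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\Spec}{Spec}
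\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Eu}{\mathbf{E}}

\title{Murthy's splitting theorem over local and global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth affine variety of dimension $d\geq 2$ over a field $k$ of characteristic zero, and let $P$ be a vector bundle of rank $d$ on $X$ whose top Chern class vanishes in $CH_0(X)$. When $k$ is algebraically closed, Murthy proved that $P$ splits off a trivial line bundle. The same is known when $k$ has $2$-cohomological dimension one, and when $k=\R$ and $d$ is odd. We prove that the statement fails in every dimension $d\geq 2$ over every $p$-adic field and every number field. As a consequence of the construction, over a field that is not formally real the statement holds if and only if the $2$-cohomological dimension is at most one. The obstruction in our examples is a quaternion algebra over $k$.
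\end{abstract}

\maketitle

\section{Introduction}
Let $X=\Spec(A)$ be a smooth affine variety of dimension $d\geq 2$ over a field $k$, and let $P$ be a vector bundle on $X$. We say that $P$ \textit{splits} if $P\simeq P'\oplus\OO_X$ for some vector bundle $P'$. By a theorem of Serre (\cite{Serre1958}) this is automatic when the rank of $P$ exceeds $d$. In rank $d$ there is an obstruction, namely the zero-cycle
\[c_d(P)\in CH_0(X).\]
We will say that \textit{Murthy's theorem holds over $k$ in dimension $d$} if there is no other obstruction, that is, if for every $X$ as above, every bundle $P$ of rank $d$ with $c_d(P)=0$ splits.

When $k$ is algebraically closed, this is the theorem of Murthy (\cite{Murthy1994}). Over a general field a complete obstruction is given by an \textit{Euler class}. It lies in the Euler class group of Nori and of Bhatwadekar and Sridharan (\cite{BS1998}), or, in the approach of Morel (\cite{Morel2012}), in a Chow--Witt group. Asok and Fasel (\cite{AF2015}) described the difference between this class and $c_d(P)$ by a sequence of secondary classes, whose length is bounded in terms of the $2$-cohomological dimension $\cd_2(k)$. In particular, Murthy's theorem holds whenever $\cd_2(k)\leq 1$.

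When $k=\R$, the answer depends on the parity of $d$. For even $d$ the tangent bundle of the sphere is a counterexample. For odd $d$ Murthy's theorem holds, by work of Bhatwadekar, Das and Mandal (\cite{BDM2006}), which was extended to real closed fields in \cite{BSane2010}. We also refer to \cite{BFS2014} for the $2$-torsion in Euler class groups and for examples over other fields.

The $p$-adic fields and the number fields are the first fields beyond the reach of these results. A $p$-adic field has no orderings, so the sphere suggests no obstruction. Over a number field the real places give no obstruction when $d$ is odd. This leads to the following question.

\begin{que}\label{question}
Does Murthy's theorem hold over a $p$-adic field or a number field, at least in odd dimension? More generally, over which fields does it hold?
\end{que}

We show that the first part has a negative answer in all cases. Our point is not the existence of a counterexample over some field, but that both the field and the dimension can be prescribed.

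\begin{theo}[cf.\ Theorem~\ref{main}]\label{mainintro}
Let $k$ be a field of characteristic zero, and let $Q$ be a quaternion division algebra over $k$ whose norm form is killed by $2$ in the Witt group $W(k)$. For every $d\geq 2$ there exist a smooth, affine, geometrically connected variety $X$ of dimension $d$ over $k$ and a vector bundle $P$ of rank $d$ on $X$ with the following properties.
\begin{enumerate}
\item The bundle $P$ is a direct sum of line bundles, $\det P$ is trivial, and $c_d(P)=0$.
\item For every field extension $K/k$ that does not split $Q$, the bundle $P_K$ does not split.
\end{enumerate}
\end{theo}

The condition on the norm form is automatic if $k$ is $p$-adic or contains $\sqrt{-1}$. Combining Theorem~\ref{mainintro} with the known positive result, we answer the second part of Question~\ref{question} for all fields of characteristic zero that are not formally real.

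\begin{cor}[cf.\ Corollary~\ref{classification}]\label{classintro}
Let $k$ be a field of characteristic zero and $d\geq 2$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item If $\cd_2(k(\sqrt{-1}))\geq 2$, then Murthy's theorem fails over $k$ in dimension $d$.
\item Suppose that $k$ is not formally real, or that $d$ is even. Then Murthy's theorem holds over $k$ in dimension $d$ if and only if $\cd_2(k)\leq 1$.
\end{enumerate}
\end{cor}

\subsection{Obstructions at the finite places}
Let $F$ be a number field. In view of the results over $\R$, one might hope that a bundle of rank $d$ over $F$ splits as soon as its top Chern class vanishes and it splits at the archimedean places. The following corollary shows that every finite place can give a further obstruction.

\begin{cor}[cf.\ Corollaries~\ref{local} and \ref{global}]\label{globalintro}
Murthy's theorem fails in every dimension $d\geq 2$ over every $p$-adic field and every number field. Moreover, let $S$ be a nonempty finite set of finite places of a number field $F$, and let $d\geq 3$ be odd. Then there is a bundle $P$ of rank $d$ with $c_d(P)=0$ on a smooth affine $d$-fold over $F$, which splits over $F_v$ for every archimedean place $v$ and for no place $v\in S$.
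\end{cor}

\begin{rem}
One case of Question~\ref{question} in characteristic zero is not decided here. It is the case when $d$ is odd, $k$ is formally real but not real closed, and $\cd_2(k(\sqrt{-1}))\leq 1$; the field $\R(t)$ is an example. We do not treat positive characteristic.
\end{rem}

\subsection{Outline of the method and additional results}
On a compact oriented real manifold an Euler class is detected by counting the zeros of a section with signs. We imitate this count, with $\mathbb{C}/\R$ replaced by a quadratic extension $k'=k(\sqrt{a})$ that splits $Q$. There are three steps.

\smallskip
\noindent
\textbf{Step 1:} (cf.\ Proposition~\ref{degree}) We replace orientations by certain families of Brauer classes, and compactness by a condition on the points at infinity. From these data we construct a homomorphism from the Euler class group to $I(k)/I^3(k)$. It is well defined by the residue theorem of Geyer, Harder, Knebusch and Scharlau (\cite{GHKS1970}).

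\smallskip
\noindent
\textbf{Step 2:} (cf.\ Proposition~\ref{elliptic}) We construct an elliptic curve and an orientation that distinguishes two rationally equivalent zero-cycles coming from $k'$. After a blow-up, a point with residue field $k'$ contributes to the Euler class of a sum of line bundles, whatever the parity of $d$.

\smallskip
\noindent
\textbf{Step 3:} (cf.\ Proposition~\ref{affine}) We show that every smooth projective variety has an affine birational model whose points at infinity all contain a prescribed finite extension of $k$ in their residue fields. The model can be chosen so that orientations are preserved.

\smallskip
The homomorphism of Step 1 is a variant of the Witt-valued degree of a quadratic zero-cycle. That degree vanishes on Euler classes of bundles of odd rank. The gain comes from working modulo $I^3$, where more orientations are available. The homomorphism also shows that, for our varieties over number fields, the kernel of the map from the Euler class group to $CH_0(X)$ is not finitely generated (cf.\ Corollary~\ref{kernel}).

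\subsection{Notation}
All fields have characteristic zero. A variety over $k$ is an integral separated scheme of finite type over $k$; it need not be geometrically connected. A subscript $K$ denotes base change to an extension $K/k$. For a smooth variety $V$ we write $\omega_V$ for the canonical bundle, and $k(x)$ for the residue field of a point $x$. For units $u,v$ we write $(u)$ for the class of $u$ in $H^1(-,\Z/2)$, and $(u,v)$ for the class of the quaternion algebra in the Brauer group.

\section{Background}
In this section we state the results on Euler classes and on quadratic forms that we will use.

\subsection{The Euler class group}
Let $X=\Spec(A)$ be a smooth affine variety of dimension $d\geq 2$ over $k$. For a closed point $x$ with maximal ideal $\mathfrak{m}$, we identify $\bigwedge^d\mathfrak{m}/\mathfrak{m}^2$ with the fiber $\omega_X(x)$.

\begin{defn}[{\cite[Section 4]{BS1998}}]\label{eulerdef}
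The \textbf{Euler class group} $\Eu(A)$ is the abelian group with one generator $[x,t]$ for each closed point $x\in X$ and each nonzero $t\in\omega_X(x)$, and with the relations
\begin{equation}\label{relation}
\sum_{x\in Z}[x,(df_1\wedge\cdots\wedge df_d)(x)]=0,
\end{equation}
where $f_1,\ldots,f_d\in A$ are such that $Z=\Spec(A/(f_1,\ldots,f_d))$ is finite and reduced.
\end{defn}

Forgetting $t$ gives a homomorphism $\Eu(A)\to CH_0(X)$. Let $P$ be a bundle of rank $d$ with a trivialization of its determinant. Let $s$ be a section of $P$ whose zero scheme $Z$ is finite and reduced, with ideal $J$. The surjection $P^\vee\to J$ defined by $s$ induces a generator $t_x$ of $\omega_X(x)$ for each $x\in Z$.

\begin{theo}[{\cite[Section 4]{BS1998}}]\label{euler}
The element $e=\sum_{x\in Z}[x,t_x]\in\Eu(A)$ does not depend on $s$. It vanishes if and only if $P^\vee$, or equivalently $P$, splits.
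\end{theo}

\subsection{Witt groups}\label{witt}
For a field $K$ let $I^n(K)$ be the $n$-th power of the fundamental ideal of the Witt ring $W(K)$. We need the following facts (\cite{Merkurjev1981}, \cite{Arason1975}; see also \cite{EKM2008}).
\begin{itemize}
\item The Clifford invariant is an isomorphism $I^2(K)/I^3(K)\simeq\Br(K)[2]$, which sends $\langle 1,-u\rangle\langle 1,-v\rangle$ to $(u,v)$. We use it to regard $\Br(K)[2]$ as a subgroup of $I(K)/I^3(K)$.
\item For a finite extension $L/K$, the transfer $\Tr_{L/K}:W(L)\to W(K)$ along the trace maps $I^n(L)$ into $I^n(K)$. It induces the corestriction $\Cor_{L/K}$ on $I^2/I^3$.
\item The second residue map $\partial_\pi:W(K(\!(\pi)\!))\to W(K)$ is $W(K)$-linear and maps $I^{n+1}$ into $I^n$. Here $\partial_\pi\langle u\rangle=0$ and $\partial_\pi\langle u\pi\rangle=\langle u(0)\rangle$ for every unit $u$.
\end{itemize}

\subsection{Residues on curves}
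Let $C$ be a smooth projective curve over $k$. For each closed point $z$ choose a uniformizer $\pi_z$.

\begin{theo}[\cite{GHKS1970}]\label{residue}
For every $q\in W(k(C))$ and every nonzero rational differential $\tau$ on $C$, we have
\[\sum_{z}\Tr_{k(z)/k}\,\partial_{\pi_z}\bigl(\langle\tau/d\pi_z\rangle\, q\bigr)=0\quad\text{in }W(k).\]
\end{theo}

We will also use the cohomological reciprocity law (cf.\ \cite[Section 6.9]{GS2017}),
\begin{equation}\label{reciprocity}
\sum_z\Cor_{k(z)/k}(\partial_z\xi)=0\quad\text{in }\Br(k)[2],\qquad\text{for }\xi\in H^3(k(C),\Z/2).
\end{equation}

\section{Preliminary Computations}

\begin{conv}
In this section $a\in k^\times$ is not a square, $k'=k(\sqrt{a})$, and $N$ denotes the norm of $k'/k$.
\end{conv}

\subsection{Brauer orientations}
Let $V$ be a smooth variety over $k$ and $\LL$ a line bundle on $V$.

\begin{defn}
A \textbf{Brauer orientation} $b$ of $\LL$ consists of a Zariski open cover $(U_i)$ of $V$, generators $t_i$ of $\LL|_{U_i}$, and classes $b_i\in\Br(U_i)[2]$, such that
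\[b_j-b_i=(a,t_j/t_i)\quad\text{in }\Br(U_i\cap U_j)\quad\text{for all }i,j.\]
\end{defn}

Let $B$ be a local $k$-algebra, $\xi:\Spec(B)\to V$ a $k$-morphism, and $t$ a generator of $\xi^\star\LL$. We choose $i$ such that $\xi$ factors through $U_i$ and put
\[b(t):=\xi^\star b_i+(a,t/\xi^\star t_i)\in\Br(B)[2].\]
This does not depend on $i$, it is functorial in $B$, and it satisfies
\begin{equation}\label{homogeneous}
b(ut)=b(t)+(a,u)\quad\text{for }u\in B^\times.
\end{equation}
If $a$ is a square in $B$, then $b(t)$ depends only on $\xi$, and we denote it by $b(\xi)$.

\begin{defn}
A point $\xi\in V(K)$ with values in a field $K$ is \textbf{neutral} for $b$ if $a$ is a square in $K$ and $b(\xi)=0$.
\end{defn}

We call $\LL$ a \textbf{norm bundle} if it has local trivializations whose transition functions are norms of units on the base change to $k'$. Norm bundles are stable under tensor products, duals and pullbacks.

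\begin{lem}\label{normbundle}
\begin{enumerate}
\item The square of a line bundle is a norm bundle.
\item If $D\subset V$ is an effective divisor that admits a $k$-morphism to $\Spec(k')$, then $\OO(D)$ is a norm bundle.
\item Let $\rho:V'\to V$ be a morphism of smooth varieties, $b$ a Brauer orientation of $\LL$, and $\mathcal{N}$ a norm bundle on $V'$. Then $\rho^\star\LL\otimes\mathcal{N}$ has a Brauer orientation $b'$ such that $b'(\xi)=b(\rho\circ\xi)$ for every field $K\ni\sqrt{a}$ and every $\xi\in V'(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
The assertion (1) holds because $u^2=N(u)$. In (2), the divisor $D_{k'}$ is a disjoint union $D_1\sqcup D_2$ of two conjugate divisors. Line bundles on semilocal schemes are trivial, so every point of $V$ has a neighborhood $U$ such that $D_1$ has an equation $g$ on $U_{k'}$. Then $N(g)$ is an equation of $D$ on $U$, and two equations of this kind differ by the norm of a unit.

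For (3), let $n_j$ be local generators of $\mathcal{N}$ whose ratios are norms of units. Then $(a,n_j/n_l)=0$. We may therefore take the generators $\rho^\star t_i\otimes n_j$ and the classes $\rho^\star b_i$.
\end{proof}

\subsection{A degree map on the Euler class group}
Let $b$ be a Brauer orientation of $\LL$. For a field $K$, a point $\xi\in V(K)$ and a nonzero $t\in\xi^\star\LL$, we define
\[\Theta(t):=\langle 1,-a\rangle+b(t)\in I(K)/I^3(K).\]
For $u\in K^\times$ the product $\langle 1,-u\rangle\Theta(t)$ equals $(a,u)$. Hence \eqref{homogeneous} gives
\begin{equation}\label{theta}
\Theta(ut)=\langle u\rangle\,\Theta(t).
\end{equation}

\begin{prop}\label{degree}
Let $\Xb$ be a smooth projective variety of dimension $d\geq 2$ over $k$, and let $b$ be a Brauer orientation of $\omega_{\Xb}$. Let $X=\Spec(A)$ be a dense affine open subset such that every closed point of $\Xb\setminus X$ is neutral. Then there is a homomorphism
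\[\varphi:\Eu(A)\to I(k)/I^3(k),\qquad\varphi([x,t])=\Tr_{k(x)/k}\Theta(t).\]
\end{prop}

\begin{proof}
We have to check the relation \eqref{relation}. Let $f_1,\ldots,f_d$ and $Z\neq\emptyset$ be as in Definition~\ref{eulerdef}. For $i<d$ we may replace $f_i$ by $f_i+\lambda_if_d$ with $\lambda_i\in k$, since this changes neither $Z$ nor $df_1\wedge\cdots\wedge df_d$. We apply generic smoothness to the morphism
\[(f_1/f_d,\ldots,f_{d-1}/f_d):\Spec(A[1/f_d])\to\mathbb{A}^{d-1}.\]
It shows that, for general $\lambda_i$, the closed subscheme $f_1=\cdots=f_{d-1}=0$ of $X$ is smooth of dimension one away from $Z$. It is also smooth of dimension one at the points of $Z$, because $Z$ is reduced.

Let $C$ be a connected component of this subscheme that meets $Z$. Let $\overline{C}$ be its smooth compactification. The inclusion of $C$ extends to a morphism $\overline{C}\to\Xb$, which sends $\overline{C}\setminus C$ into $\Xb\setminus X$. Put $f=f_d|_C$, and let $t$ be the restriction of $df_1\wedge\cdots\wedge df_d$ to a section of $\omega_X|_C$. Neither $df$ nor $t$ is identically zero. It is enough to prove that
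\begin{equation}\label{goal}
\sum_{z\in Z\cap C}\Tr_{k(z)/k}\Theta(t(z))=0.
\end{equation}

Choose $\theta\in I(k(C))$ representing $\Theta(t)$. We will apply Theorem~\ref{residue} to $q=\langle 1,-f\rangle\theta$ and $\tau=df$. For a closed point $z\in\overline{C}$ let $K_z=k(z)(\!(\pi_z)\!)$ be the completion, and put
\[g_z=df/d\pi_z,\qquad r_z=\partial_{\pi_z}\bigl(\langle 1,-f\rangle\langle g_z\rangle\theta\bigr)\in W(k(z)).\]
For $z\in Z$ we choose $\pi_z=f$. We compute $r_z$ modulo $I^3(k(z))$.

\smallskip
\noindent
\textit{Case 1:} Suppose $z\in C$. By adjunction, $t_z:=g_z^{-1}t=df_1\wedge\cdots\wedge df_{d-1}\wedge d\pi_z$ generates $\omega_X|_C$ at $z$. Since $\Br(k(z)[\![\pi_z]\!])=\Br(k(z))$, the class $b(t_z)\in\Br(K_z)$ is the image of $b(t_z(z))\in\Br(k(z))$. Let $\theta_z\in I(k(z))$ represent $\Theta(t_z(z))$. Then \eqref{theta} gives
\[\langle g_z\rangle\theta\equiv\theta_z\pmod{I^3(K_z)}.\]
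We multiply by $\langle 1,-f\rangle$ and use that $\partial_{\pi_z}$ maps $I^4$ into $I^3$. This yields
\[r_z\equiv\partial_{\pi_z}(\langle 1,-f\rangle)\cdot\theta_z\pmod{I^3(k(z))}.\]
If $z\notin Z$, then $f$ is a unit at $z$, so $r_z\equiv 0$. If $z\in Z$, then $\pi_z=f$ and $t_z=t$, so $r_z\equiv-\Theta(t(z))$.

\smallskip
\noindent
\textit{Case 2:} Suppose $z\in\overline{C}\setminus C$. The image of $z$ in $\Xb$ is neutral. In particular $a$ is a square in $K_z$, so $b(t)\in\Br(K_z)$ can be computed with any generator of the pullback of $\omega_{\Xb}$ to $k(z)[\![\pi_z]\!]$. As in Case 1, it is the image of its value at $z$, and this value is zero. Thus $\theta\in I^3(K_z)$ and $r_z\equiv 0$.

\smallskip
Since the transfers preserve $I^3$, Theorem~\ref{residue} now gives \eqref{goal}.
\end{proof}

\subsection{An orientation on an elliptic curve}
Let $w\in k^\times$, and assume that
\begin{equation}\label{hyp}
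2\,\langle 1,-a\rangle\langle 1,-w\rangle=0\quad\text{in }W(k).
\end{equation}

\begin{lem}\label{curve}
There is an elliptic curve $E:y^2=(x-c)(x-e)(x-\bar{e})$, where $c\in k$ and $e,\bar{e}$ are conjugate elements of $k'\setminus k$, with the following properties.
\begin{enumerate}
\item There is a point $R\in E(k)$ with $x(R)=w$.
\item We have $\dv(x)=\varepsilon-2O$, where $O$ is the origin and $\varepsilon$ is a closed point with residue field $k'$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{hyp} the form $\langle 1,-a,-a,a^2\rangle\simeq 2\langle 1,-a\rangle$ is isometric to its multiple by $w$, and hence it represents $w$. In other words, the affine quadric
\[N(\alpha)-aN(\gamma)=w,\qquad\alpha,\gamma\in k',\]
has a rational point. Its rational points are then Zariski dense, so we may assume that $1,\alpha,\gamma$ are pairwise linearly independent over $k$. Write $w=\lambda\alpha-\mu\gamma$ with $\lambda,\mu\in k$. Both coefficients are nonzero. Put $e=-\mu\gamma$, $c=-aN(\gamma)$ and $g(x)=(x-c)(x-e)(x-\bar{e})$. The roots of $g$ are distinct because $e\notin k$. Since $w-c=N(\alpha)$ and $w-e=\lambda\alpha$, we find
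\[g(w)=(\lambda N(\alpha))^2,\qquad g(0)=a\,(\mu N(\gamma))^2.\]
These two equalities give (1) and (2).
\end{proof}

\begin{prop}\label{elliptic}
Let $E$ be as in Lemma~\ref{curve} and $\LL=\OO_E(R+O)$. Then $\LL$ has a Brauer orientation $b$ with the following properties.
\begin{enumerate}
\item $\Cor_{k'/k}(b(\varepsilon))=(a,w)$.
\item For every field $K\supset k'$, the point $O\in E(K)$ is neutral.
\item There is a finite extension $k''/k'$ such that, for every field $K\supset k''$, all points of $E(K)$ are neutral.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta\in H^2(E,\Z/2)$ be the first Chern class of $\LL$.

\smallskip
\noindent
\textit{Claim:} We have $(a)\cup\eta=0$ in $H^3(E,\Z/2)$.

For $K=k$ or $k'$, let $H(K)\subset H^2(E_K,\Z/2)$ be the subgroup of classes that vanish both on $E_{\kb}$ and at the point $O$. Since $\LL$ has even degree, $\eta\in H(k)$. The Hochschild--Serre spectral sequence and the rational point $O$ give isomorphisms $H(K)\simeq H^1(K,E[2])$, compatible with corestriction. The points $(e,0)$ and $(\bar{e},0)$ form a basis of $E[2]$, so this Galois module is induced from the trivial module $\Z/2$ over $k'$. For an induced module the corestriction $H^1(k',E[2])\to H^1(k,E[2])$ is surjective. Hence $\eta=\Cor_{k'/k}(\eta')$ for some $\eta'\in H(k')$. The claim follows from the projection formula, because $(a)$ vanishes over $k'$.

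\smallskip
Put $U_0=E\setminus\{R,O\}$. In the Gysin sequence
\[H^2(U_0,\Z/2)\to H^1(k,\Z/2)\oplus H^1(k,\Z/2)\to H^3(E,\Z/2)\]
the pair $((a),(a))$ maps to $(a)\cup\eta=0$. We obtain a class $b_0\in\Br(U_0)[2]$ with residue $(a)$ at $R$ and at $O$. On $U_0$ we take the generator $t_0=1$ of $\LL$. On a small neighborhood of $z\in\{R,O\}$ we take the generator $\pi_z^{-1}$ and the class $b_0+(a,\pi_z)$, which has no residue at $z$ and therefore extends over $z$. This defines a Brauer orientation $b$. After adding the same element of $\Br(k)[2]$ to all three classes, we may assume that $b(t)=0$ for some nonzero $t\in\LL(O)$. This gives (2).

To prove (1), we apply \eqref{reciprocity} to $b_0\cup(x)$. The residue at $\varepsilon$ is $b_0(\varepsilon)=b(\varepsilon)$, and the residue at $R$ is $(a,x(R))=(a,w)$. At $O$ the function $x$ is a square in the completion, because $x=(y/x)^2\cdot(x^3/y^2)$ and $x^3/y^2$ takes the value $1$ there. So the residue at $O$ vanishes, as do all the other residues. This proves (1).

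Finally, by Tsen's theorem there is a finite extension $k''/k'$ such that $b_0$ vanishes in $\Br(k''(E))$. The Brauer group of a smooth curve injects into that of its function field. Thus the three classes defining $b$ vanish after base change to $k''$, and (3) follows.
\end{proof}

\subsection{Affine models with prescribed residue fields at infinity}
Let $k''/k'$ be a finite extension. We start with an auxiliary surface. The use of $\PP^2$, and of centers defined over $k'$, is what will keep the canonical bundle under control.

\begin{lem}\label{surface}
There are a blow-up $p:T\to\PP^2_k$ at finitely many closed points with residue field $k'$, and an affine open subset $T_0\subset T$, such that $k''$ embeds over $k$ into the residue field of every point of $T\setminus T_0$.
\end{lem}
\begin{proof}
In affine coordinates $(u,v)$ consider the pencil of conics spanned by $u^2-a$ and $v^2-a$, and its translate by the vector $(1,2)$. The two base loci are disjoint and reduced, and they consist of points with residue field $k'$. Let $T$ be the blow-up of their union. The pencils define a morphism $h:T\to\PP^1\times\PP^1$.

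We claim that $h$ is finite. Over $\kb$, each exceptional curve maps onto $\PP^1$ under its own pencil. Any other contracted curve would come from a common component of two conics, one in each pencil. The pencils have no common member, since every member of the second has a nonzero linear term and no member of the first does. The lines contained in members of the first pencil are $u=\pm\sqrt{a}$, $v=\pm\sqrt{a}$ and $u=\pm v$. None of their translates by $(1,2)$ belongs to this list. This proves the claim.

Let $U\subset\PP^1$ be the complement of a closed point with residue field $k''$. Then $T_0=h^{-1}(U\times U)$ has the required properties.
\end{proof}

\begin{prop}\label{affine}
Let $V$ be a smooth, projective, geometrically connected variety of dimension $d\geq 2$ over $k$, and let $D,D'\subset V$ be smooth integral divisors. There exist a smooth projective variety $\Xb$, a birational morphism $\pi:\Xb\to V$, and a dense affine open subset $X_0\subset\Xb$, such that the following hold.
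\begin{enumerate}
\item The line bundle $\omega_{\Xb}\otimes\pi^\star\omega_V^{-1}$ is a norm bundle.
\item The field $k''$ embeds over $k$ into the residue field of every point of $\Xb\setminus X_0$.
\item The schemes $\pi^{-1}(D)$ and $\pi^{-1}(D')$ are smooth and integral, and they map birationally onto $D$ and $D'$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $p:T\to\PP^2$ be as in Lemma~\ref{surface}, with center $\Sigma$. We regard $\PP^2$ as the space of lines in $k^3$, and we let $\mathcal{Q}$ be the pullback to $T$ of the quotient bundle $\OO^{\oplus 3}/\OO(-1)$. Then
\[\omega_T\otimes\det\mathcal{Q}\simeq p^\star\OO(-2)\otimes\OO(p^{-1}(\Sigma))\]
is a norm bundle, by Lemma~\ref{normbundle}.

Let $H$ be a very ample line bundle on $V$, and put $n=d+1$. An $n$-tuple $s=(s_1,\ldots,s_n)$ of elements of $H^0(V,H)\otimes k^3$ defines a section of the bundle $\bigoplus_{i=1}^nH\otimes\mathcal{Q}_i$ of rank $2n$ on $V\times T^n$, where $\mathcal{Q}_i$ is pulled back from the $i$-th copy of $T$. These sections generate the bundle. We choose $s$ general over $k$ and let $\Xb$ be its zero scheme, with projection $\pi$ to $V$. Thus $(v,\tau_1,\ldots,\tau_n)$ lies on $\Xb$ if and only if $s_i(v)$ lies on the line $p(\tau_i)$ for all $i$.

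By Bertini's theorem, $\Xb$ is smooth of pure dimension $d$, while $\pi^{-1}(D)$ and $\pi^{-1}(D')$ are smooth of pure dimension $d-1$. The adjunction formula gives
\[\omega_{\Xb}\simeq\pi^\star(\omega_V\otimes H^{\otimes 2n})\otimes\bigotimes_{i=1}^n(\omega_T\otimes\det\mathcal{Q})_i,\]
which proves (1). In the next two claims we work over $\kb$.

\smallskip
\noindent
\textit{Claim 1:} The morphism $\pi$ is birational, and (3) holds.

The fiber of $\pi$ over $v$ is a product of $n$ factors. The $i$-th factor is $T$ if $s_i(v)=0$, a curve if $s_i(v)\neq 0$ spans a line belonging to $\Sigma$, and a point otherwise. Consider the locus in $V$ where the first alternative occurs for exactly $m_1$ indices and the second for exactly $m_2$ indices. As $H$ is globally generated and $s$ is general, this locus has codimension at least $3m_1+2m_2$. Its inverse image has dimension at most $d-m_1-m_2$. Hence every component of $\Xb$ meets the inverse image of the open set where $m_1=m_2=0$, and over this open set $\pi$ is an isomorphism. The same count applies to $D$ and $D'$. This proves Claim 1.

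\smallskip
\noindent
\textit{Claim 2:} The projection $\Xb\to T^n$ is finite.

Suppose that $(v,\tau)$ and $(v',\tau)$ lie on $\Xb$, with $v\neq v'$. After trivializing $H$ at $v$ and $v'$, the vectors $s_i(v)$ and $s_i(v')$ are linearly dependent for every $i$. Since $H$ separates points, for fixed $(v,v')$ this is a condition of codimension $2n$ on $s$. The pairs $(v,v')$ form a family of dimension $2d<2n$, so for general $s$ there is no such pair. The projection is therefore proper and injective, and hence finite.

\smallskip
Let $X_0$ be the inverse image of $T_0^n$. It is affine by Claim 2, and (2) follows from Lemma~\ref{surface}. It contains the generic point of $\Xb$, since $k''$ does not embed into $k(V)$.
\end{proof}

\section{Main Results}
In this section we prove Theorem~\ref{mainintro} and Corollary~\ref{classintro}. Write $Q=(a,w)$. Since $Q$ is a division algebra, $a$ is not a square, and the assumption on the norm form is exactly \eqref{hyp}. We fix $E$, $\varepsilon$, $\LL$, $b$ and $k''$ as in Proposition~\ref{elliptic}, and an integer $d\geq 2$. We begin with a projective variety.

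\begin{lem}\label{projective}
There exist a smooth, projective, geometrically connected variety $V$ of dimension $d$, a morphism $\rho:V\to E$, divisors $D,D'\subset V$ isomorphic to $\PP^{d-1}_{k'}$, and line bundles $\MM_2,\ldots,\MM_d$ on $V$, such that the following hold.
\begin{enumerate}
\item The map $\rho_\star:CH_0(V)\to CH_0(E)$ is an isomorphism.
\item The line bundle $\omega_V\otimes\rho^\star\LL^{-1}$ is a norm bundle.
\item We have $\rho(D)=\varepsilon$ and $\rho(D')=O$.
\item The line bundle $\OO(D)\otimes\MM_2\otimes\cdots\otimes\MM_d$ is trivial, and each $\MM_i$ has odd degree on $D\simeq\PP^{d-1}_{k'}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Y=\PP(\OO_E\oplus\LL)\times(\PP^1)^{d-2}$. Its canonical bundle is the pullback of $\LL$ times a square, and $CH_0(Y)\simeq CH_0(E)$. The fibers of $Y\to E$ are products of $d-1\geq 1$ projective lines. We can therefore choose two closed points of $Y$ with residue field $k'$, one over $\varepsilon$ and one over $O$. Let $Y_1$ be the blow-up at these points, and let $D_1$ and $D'$ be the respective exceptional divisors.

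If $d$ is even, put $V=Y_1$, $D=D_1$, $\MM=\OO(-D)$ and $r=1$. If $d$ is odd, let $V$ be the blow-up of $Y_1$ along a hyperplane of $D_1\simeq\PP^{d-1}_{k'}$. In this case let $D\simeq D_1$ be the strict transform of $D_1$, let $\MM$ be the line bundle of the new exceptional divisor, and put $r=2$. In both cases
\[\MM|_D\simeq\OO(1),\qquad\OO(D)|_D\simeq\OO(-r),\qquad r\equiv d-1\pmod 2.\]
We take $\MM_i=\MM$ for $2\leq i<d$ and $\MM_d=\MM^{\otimes(2-d)}(-D)$. The degree of $\MM_d$ on $D$ is $2-d+r$, which is odd. This gives (4), and (3) is clear. The assertion (1) follows from the birational invariance of $CH_0$ (\cite[Example 16.1.11]{Fulton1998}). All the exceptional divisors are schemes over $k'$, so (2) follows from Lemma~\ref{normbundle}.
\end{proof}

\subsection{Proof of Theorem~\ref{mainintro}}
We apply Proposition~\ref{affine} to $V$, $D$, $D'$ and $k''$. We put
\[G=\pi^{-1}(D),\qquad G'=\pi^{-1}(D'),\qquad X=X_0\setminus G',\]
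and
\[\overline{P}=\pi^\star\bigl(\OO(D)\oplus\MM_2\oplus\cdots\oplus\MM_d\bigr),\qquad P=\overline{P}|_X.\]
The variety $X$ is smooth and geometrically connected. It is affine, being the complement of an effective Cartier divisor in the affine variety $X_0$. We write $X=\Spec(A)$. The bundle $P$ is a sum of $d$ line bundles and has trivial determinant. The next theorem therefore completes the proof of Theorem~\ref{mainintro}.

\begin{theo}\label{main}
We have $c_d(P)=0$ in $CH_0(X)$. If $K/k$ is a field extension that does not split $Q$, then $P_K$ does not split.
\end{theo}

\begin{proof}
We regard $G$ as a variety over $k'=k(\varepsilon)$. Consider the class
\[\zeta=c_1(\pi^\star\MM_2)\cdots c_1(\pi^\star\MM_d)\cap[G]\in CH_0(G),\]
and let $m$ be its degree over $k'$. Since $G\to D$ is birational, Lemma~\ref{projective} (4) shows that $m$ is odd. The image of $\zeta$ in $CH_0(\Xb)$ is $c_d(\overline{P})$.

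\smallskip
\noindent
\textit{Claim 1:} We have $c_d(P)=0$.

The pushforward $CH_0(\Xb)\to CH_0(E)$ is an isomorphism, by birational invariance and Lemma~\ref{projective} (1). It sends $c_d(\overline{P})$ to $m[\varepsilon]$, which equals $2m[O]$ by Lemma~\ref{curve} (2). The divisor $G'$ is birational to $\PP^{d-1}_{k'}$, so it contains a closed point $y$ with residue field $k'$. The pushforward of $[y]$ is $2[O]$. Hence $c_d(\overline{P})=m[y]$. As $y\notin X$, this class restricts to zero on $X$.

\smallskip
By Lemma~\ref{projective} (2) and Proposition~\ref{affine} (1), the bundle $\omega_{\Xb}$ is the pullback of $\LL$ times a norm bundle. Let $b'$ be the Brauer orientation of $\omega_{\Xb}$ obtained from $b$ by Lemma~\ref{normbundle} (3).

\smallskip
\noindent
\textit{Claim 2:} Every point of $\Xb\setminus X$ with values in a field $L$ is neutral for $b'$.

If the point lies outside $X_0$, then $L$ contains a copy of $k''$, and we apply Proposition~\ref{elliptic} (3). Otherwise it lies on $G'$. Then $L$ contains a copy of $k'$ and the point maps to $O$, so we apply Proposition~\ref{elliptic} (2).

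\smallskip
Proposition~\ref{degree} now gives a homomorphism $\varphi:\Eu(A)\to I(k)/I^3(k)$. Let $e\in\Eu(A)$ be the class attached in Theorem~\ref{euler} to $P$ and a trivialization of its determinant.

\smallskip
\noindent
\textit{Claim 3:} We have $\varphi(e)=(a,w)$.

Let $z$ be a closed point of $G$. Then $a$ is a square in $k(z)$. So for every nonzero $t\in\omega_{\Xb}(z)$ the element $\Theta(t)$ equals $b'(z)$, which is the restriction of $b(\varepsilon)$ to $k(z)$. By Section~\ref{witt} and Proposition~\ref{elliptic} (1),
\begin{equation}\label{value}
\Tr_{k(z)/k}\Theta(t)=[k(z):k']\cdot\Cor_{k'/k}(b(\varepsilon))=[k(z):k']\cdot(a,w).
\end{equation}
If $z\in G\setminus X$, the left hand side is zero by Claim 2. Since $(a,w)\neq 0$, every closed point of $G\setminus X$ has even degree over $k'$.

Let $\sigma_1$ be the canonical section of $\pi^\star\OO(D)$, whose zero scheme is $G$. Line bundles on $X$ are globally generated and $G\cap X$ is smooth. By Bertini's theorem there are sections $\sigma_i$ of $\pi^\star\MM_i|_X$, for $2\leq i\leq d$, such that the section $(\sigma_1,\ldots,\sigma_d)$ of $P$ has a finite reduced zero scheme $Z\subset G\cap X$. The cycle $[Z]$ represents the restriction of $\zeta$ to $G\cap X$. Thus $\zeta-[Z]$ is represented by a zero-cycle supported on $G\setminus X$, and
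\[\sum_{z\in Z}[k(z):k']\equiv m\equiv 1\pmod 2.\]
Since $e=\sum_{z\in Z}[z,t_z]$, Claim 3 follows from \eqref{value}.

\smallskip
In particular $e\neq 0$, and $P$ does not split by Theorem~\ref{euler}.

Lastly, let $K/k$ be an extension that does not split $Q$. Then $K'=K\otimes_kk'$ is a field and $\Xb_K$ is a variety. Claim 2 holds for the base change of $b'$, because it concerns all field-valued points. The class $\zeta_K$ has degree $m$ over $K'$, and $\Cor_{K'/K}(b(\varepsilon)_{K'})=(a,w)_K\neq 0$. Hence the proof of Claim 3 applies over $K$, and $P_K$ does not split.
\end{proof}

\subsection{Extensions}
We now determine the fields over which Murthy's theorem holds.

\begin{cor}\label{classification}
Let $k$ be a field of characteristic zero and $d\geq 2$.
\begin{enumerate}[label=$(\mathrm{\alph*})$]
\item If $\cd_2(k(\sqrt{-1}))\geq 2$, then Murthy's theorem fails over $k$ in dimension $d$.
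\item Suppose that $k$ is not formally real, or that $d$ is even. Then Murthy's theorem holds over $k$ in dimension $d$ if and only if $\cd_2(k)\leq 1$.
\end{enumerate}
\end{cor}
\begin{proof}
In the situation of (a) there is a finite extension $k_1$ of $k(\sqrt{-1})$ with $\Br(k_1)[2]\neq 0$. By Merkurjev's theorem this group is generated by quaternion algebras, so there is a quaternion division algebra over $k_1$. Since $2W(k_1)=0$, Theorem~\ref{mainintro} applies over $k_1$. The resulting variety is also a smooth affine variety of dimension $d$ over $k$.

We next prove (b). The fact that Murthy's theorem holds when $\cd_2(k)\leq 1$ is known (\cite{Morel2012}, \cite{AF2015}), and we only recall the reason. A bundle $P$ of rank $d$ splits if and only if its Euler class in the twisted Chow--Witt group of zero-cycles vanishes. If $c_d(P)=0$, this class comes from $H^d(X,\mathbf{I}^{d+1})$, suitably twisted. Since $\cd_2(k(X))\leq d+1$, the sheaf $\mathbf{I}^{d+1}$ is the unramified cohomology sheaf $\mathcal{H}^{d+1}(\Z/2)$. The Bloch--Ogus spectral sequence identifies $H^d(X,\mathcal{H}^{d+1}(\Z/2))$ with $H^{2d+1}(X,\Z/2)$, which vanishes because $X$ is affine.

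Conversely, suppose that $\cd_2(k)\geq 2$. If $k$ is not formally real, its absolute Galois group is torsion free. Then $\cd_2(k(\sqrt{-1}))=\cd_2(k)$ by \cite{Serre1965}, and (a) applies. If $k$ is formally real and $d$ is even, we use the classical example. The tangent bundle of the sphere $x_0^2+\cdots+x_d^2=1$ is stably trivial, and it has no nowhere vanishing section over a real closure of $k$.
\end{proof}

\section{Local and global results}
In this last section we specialize Theorem~\ref{mainintro} to $p$-adic fields and number fields.

\begin{cor}\label{local}
Let $k$ be a finite extension of $\Q_p$ and $d\geq 2$. There is a smooth, affine, geometrically connected variety of dimension $d$ over $k$, carrying a bundle $P$ of rank $d$ with trivial determinant and $c_d(P)=0$, which does not split.
\end{cor}
\begin{proof}
There is a quaternion division algebra over $k$. Twice its norm form lies in $I^3(k)=0$, so Theorem~\ref{mainintro} applies.
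\end{proof}

\begin{cor}\label{global}
Let $F$ be a number field, $S$ a nonempty finite set of finite places of $F$, and $d\geq 2$. There is a smooth, affine, geometrically connected variety $X$ of dimension $d$ over $F$, carrying a bundle $P$ of rank $d$ with trivial determinant and $c_d(P)=0$, such that $P_{F_v}$ splits for no $v\in S$. In particular, $P$ does not split. If $d$ is odd, then $P_{F_v}$ splits for every archimedean place $v$.
\end{cor}
\begin{proof}
Choose a quaternion algebra $Q$ over $F$ that is ramified at all places of $S$ and at no real place. Twice its norm form lies in $I^3(F)$ and has signature zero at every real place, so it vanishes by the Hasse--Minkowski theorem. We apply Theorem~\ref{mainintro}, with $K=F_v$ for $v\in S$. The last assertion follows from \cite{Murthy1994} at the complex places and from \cite{BDM2006} at the real places.
\end{proof}

\begin{cor}\label{kernel}
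Let $X=\Spec(A)$ be the variety constructed in Corollary~\ref{global}. Then the kernel of $\Eu(A)\to CH_0(X)$ is not finitely generated.
\end{cor}
\begin{proof}
The variety $Y$ in the proof of Lemma~\ref{projective} has a rational point. By the Lang--Nishimura lemma, $\Xb$ has a rational point $z$. This point is not neutral, so it lies on $X$. Fix a nonzero $t\in\omega_X(z)$. For $u\in F^\times$ the element $[z,ut]-[z,t]$ lies in the kernel, and $\varphi$ maps it to $(a,u)$. These classes form the group $\Br(F(\sqrt{a})/F)$, which is infinite and killed by $2$.
\end{proof}

\begin{exmp}
Let $F=\Q$ and $Q=(-1,3)$, which is ramified exactly at $2$ and $3$. In Lemma~\ref{curve} we may take $\alpha=1+\sqrt{-1}$ and $\gamma=\sqrt{-1}$. This gives
\[E:y^2=(x-1)(x^2+9),\qquad R=(3,6),\qquad\varepsilon=(0,\pm 3\sqrt{-1}).\]
For $d=3$ we obtain a smooth affine threefold over $\Q$, birational to $E\times\PP^2$, and a sum of three line bundles on it with trivial determinant and trivial top Chern class. This bundle splits over $\R$, but neither over $\Q_2$ nor over $\Q_3$.
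\end{exmp}

\end{document}
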